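\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\pP}{{\mathcal P}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}

\title[Planar Contact Manifolds and Finite Energy Foliations]{Reeb Flows on
Planar Contact Manifolds without Stable Finite Energy Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed overtwisted contact $3$--manifold has a
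nondegenerate contact form that admits no stable finite energy foliation, for
any compatible almost complex structure. Moreover, for each $E$ there is an
open set of contact forms admitting no such foliation of energy at most~$E$.
Thus the holomorphic open book of a planar contact manifold cannot in general
be continued to generic contact forms with locally bounded energy, and the
foliation theorem of Hofer, Wysocki and Zehnder singles out the tight contact
structure on~$S^3$. The obstruction also yields a dynamical characterization of
overtwistedness on arbitrary closed $3$--manifolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the question of which Reeb flows are transverse to a
foliation by holomorphic curves. Throughout, $M$ is a closed connected
oriented $3$--manifold and $\xi$ is a positive cooriented contact structure.
A closed orbit of the Reeb vector field $X_\lambda$ of a contact form
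$\lambda$, possibly multiply covered, is called \emph{even} if it is positive
hyperbolic, and \emph{odd} if it is nondegenerate and not even. This is the
parity of its Conley--Zehnder index. An almost complex structure $J$ on
$\RR\times M$ is \emph{compatible} with $\lambda$ if it is $\RR$--invariant,
sends the generator of the $\RR$--action to $X_\lambda$, and restricts to a
$d\lambda$--compatible complex structure on $\ker\lambda$.

Suppose $\lambda$ is nondegenerate. The \emph{energy} of a punctured
$J$--holomorphic curve is the sum of the periods of its positive asymptotic
orbits. A \emph{finite energy foliation} is a smooth $\RR$--invariant
foliation $\fF$ of $\RR\times M$ by embedded punctured $J$--holomorphic curves
of uniformly bounded energy, and the supremum of their energies is the energy
of~$\fF$. Following \cite{FS}, we call $\fF$ \emph{stable} if every leaf
other than an orbit cylinder has index $1$ or $2$, and the intersection number
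of Siefring \cite{Siefring} vanishes on all pairs of such leaves.

There are two main sources of stable foliations. Hofer, Wysocki and Zehnder
\cite{HWZ} proved that on the tight $3$--sphere, \emph{every} nondegenerate
contact form admits one for a suitable~$J$. On the other hand, each planar
contact manifold has \emph{some} nondegenerate contact form that admits one,
namely a holomorphic open book \cite{ACH,Abbas,Wendl:openbook}. The second
result covers all overtwisted contact manifolds, since these are planar by a
theorem of Etnyre \cite{Etnyre}. Other foliations for special contact forms
are constructed in \cite{Wendl:OTfol,FS}.

One would like to pass from the second kind of statement to the first. In the
program of Hofer described in \cite[\S1.3]{Wendl:OTfol}, the proposed next
step is to deform a given foliation on an overtwisted manifold into a
foliation, or a similar object, for a generic contact form. It is noted there
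that some tight contact manifolds carry no stable foliation for suitable
contact forms. The plan was to begin with the overtwisted ones, and to study
tight manifolds afterwards by taking connected sums. Our main result shows
that the obstruction is already present on every overtwisted manifold.

\begin{mainthm}
Every closed overtwisted contact $3$--manifold $(M,\xi)$ has a nondegenerate
contact form $\lambda$ with the following property. For each $E>0$ there is a
$C^2$--neighborhood $\uU_E$ of $\lambda$ such that no contact form in $\uU_E$
admits a stable finite energy foliation of energy at most $E$, for any
compatible almost complex structure. In particular, $\lambda$ admits no stable
finite energy foliation at all.
\end{mainthm}

A continuation argument that starts from the holomorphic open book of a form
$\lambda_0$ and follows its pages through a symplectic cobordism to
$f\lambda_0$ comes with an energy bound in terms of $\max f$. The theorem shows
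that no argument with such a bound can produce stable foliations, even if $f$
and $J$ are only required to be generic. Combining it with \cite{HWZ} and the
uniqueness of the tight contact structure on $S^3$ \cite{Eliashberg:tight}
gives the following.

\begin{cor}
\label{cor:sphere}
A contact structure on $S^3$ is tight if and only if each of its nondegenerate
contact forms admits a stable finite energy foliation for some compatible
almost complex structure.
\end{cor}

The leaves of a stable foliation have genus zero. It is natural to try to
escape the obstruction by allowing leaves of higher genus, as in
\cite{Hofer,Abbas} and \cite[Proposition~2]{Wendl:openbook}. We will see that
no fixed bound on the genus is enough. By a \emph{projected leaf} we mean the
projection to $M$ of a leaf that is not an orbit cylinder.

\begin{thm}
\label{thm:genus}
Let $(M,\xi)$ be closed and overtwisted, and let $g\ge1$. Then $\xi$ has a
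nondegenerate contact form $\lambda$, with a $C^2$--neighborhood $\uU_E$ for
each $E>0$, such that the following holds. Any finite energy foliation of
energy at most $E$ for a nondegenerate form in $\uU_E$ has uncountably many
projected leaves that either have genus at least $g$ or have an even
asymptotic orbit.
\end{thm}

Both theorems come from a particular kind of invariant set. An \emph{even
knot exterior} of genus $g\ge 1$ for $\lambda$ is a compact submanifold
$N\subset M$ such that
\begin{enumerate}
\item $N$ is diffeomorphic to the exterior of a knot of genus $g$ in $S^3$,
\item $N$ is invariant under the flow of $X_\lambda$,
\item every closed orbit in $N$, including those in $\p N$, is even.
\end{enumerate}
Such sets detect overtwistedness on every $3$--manifold.

\begin{thm}
\label{thm:OT}
A closed contact $3$--manifold is overtwisted if and only if one of its
contact forms has an even knot exterior contained in an open $3$--ball.
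\end{thm}

For instance, if an invariant torus of a Reeb flow on the tight $3$--sphere
bounds the exterior of a nontrivial knot, then this exterior contains a closed
orbit that is elliptic, negative hyperbolic or degenerate.

\begin{remark}
\label{remark:limits}
These results do not settle the generic existence problem completely. The
neighborhoods $\uU_E$ depend on $E$, and we do not know whether a
$C^\infty$--generic contact form on an overtwisted manifold admits a stable
foliation of \emph{some} energy. The form $\lambda$ itself is nondegenerate,
which is the hypothesis of \cite{HWZ}, but it has saddle connections and so is
not Kupka--Smale. We also do not exclude foliations that are stable only in the
weighted sense mentioned in \cite{FS}, where families of leaves may approach
even orbits at a faster than generic rate.
\end{remark}

The proofs combine a construction with a topological constraint.

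\begin{prop}
\label{prop:construction}
Let $(M,\xi)$ be closed and overtwisted, and let $g\ge1$. Then $\xi$ has a
nondegenerate contact form with an even knot exterior $N$ of genus $g$, such
that $N$ lies in an open $3$--ball and $\interior N$ contains simple closed
orbits of arbitrarily large period.
\end{prop}

\begin{prop}
\label{prop:topology}
Let $N\subset M$ be diffeomorphic to the exterior of a knot of genus $g$, and
let $u:\dot\Sigma\to M$ be an injective immersion of a punctured oriented
surface with $u^{-1}(N)$ compact. If some loop in $\interior N$ has nonzero
algebraic intersection number with $u$, then $\dot\Sigma$ has genus at
least~$g$.
\end{prop}

The first is proved in \S\ref{sec:exteriors} and the second in
\S\ref{sec:FEF}, where we also deduce the theorems. The idea is that index~$2$
leaves can only end on odd orbits, so they must cross $N$ without ending
there, and this is impossible for a surface of genus zero.

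The individual tools are known. The parity restriction on index~$2$ leaves is
standard, cf.~\cite{HWZ,Wendl:openbook,FS}. Blowing up a pseudo-Anosov flow
along a closed orbit goes back to Fried \cite{Fried}, and such blow-ups are
realized as Reeb flows of stable Hamiltonian structures in \cite{Zung,BTZ}.
Inserting a prescribed piece into an overtwisted manifold is a familiar use
of Eliashberg's classification \cite{Eliashberg:OT}. Spheres transverse to a
flow appear as obstructions, for a different problem, in \cite{MZ}. Finally,
every nondegenerate Reeb flow is carried by a broken book \cite{CDR}. There is
no conflict with our results, since that theorem restricts neither the genus
of the pages nor the parity of their ends.

\section{Even knot exteriors}
\label{sec:exteriors}

We first build a contact form on a knot exterior, then place it inside
$(M,\xi)$, and finally make the rest of the flow nondegenerate. For $g=1$ the
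model below is the figure-eight knot exterior, carrying the suspension of the
linear map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the
torus blown up at the origin.

On a closed oriented surface $S$ of genus $g$, choose a chain of simple closed
curves $a_1,b_1,\ldots,a_g,b_g$: consecutive curves meet once transversely,
and all other pairs are disjoint. The complement of the chain is an open disk.
Let $T_a$ and $T_b$ be the products of the positive Dehn twists along the
$a_i$ and along the $b_i$ respectively.

Thurston's construction \cite{Thurston} gives $S$ a flat metric, made of one
rectangle for each of the $m:=2g-1$ intersection points, in which the $a_i$
and $b_i$ are the cores of horizontal and vertical cylinders of a common
modulus. All corners of the rectangles meet at one point $x_0$, of cone angle
$2\pi m$. Since the intersection graph is a tree, the curves can be oriented
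so that all intersections of an $a_i$ with a $b_j$ are positive. The metric is
therefore a translation structure. The multitwists $T_a$ and $T_b$ are
represented by affine maps fixing $x_0$, with derivatives
$$
\begin{pmatrix}1&\mu\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}
$$
for some $\mu>0$. The affine map $\psi:=T_aT_b^{-1}$ thus has constant
derivative of determinant $1$ and trace $2+\mu^2$. After a linear change of
the flat coordinates $(x,y)$ with determinant~$1$, we have
\begin{equation}
\label{eqn:derivative}
d\psi=\begin{pmatrix}e^\kappa&0\\0&e^{-\kappa}\end{pmatrix},
\qquad \kappa>0,
\end{equation}
everywhere on $S\setminus\{x_0\}$. This is a pseudo-Anosov map (Anosov if
$g=1$), so its periodic points are dense \cite{FLP}.

Near $x_0$, introduce coordinates
$(\rho,\theta)\in(0,\delta)\times\RR/2\pi m\ZZ$ by
$x+iy=\sqrt{2\rho}\,e^{i\theta}$. Let $P$ be the compact surface obtained from
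$S\setminus\{x_0\}$ by adding the boundary circle $\{\rho=0\}$, with
$(\rho,\theta)$ as smooth collar coordinates. The area form
$\omega=dx\wedge dy=d\rho\wedge d\theta$ extends to an area form on~$P$.

\begin{lemma}
\label{lemma:map}
The map $\psi$ extends to an area-preserving diffeomorphism of $P$, all of
whose periodic points are hyperbolic with positive eigenvalues. Its mapping
torus is the exterior of a knot of genus $g$ in~$S^3$.
\end{lemma}

\begin{proof}
The linear map \eqref{eqn:derivative} is the time--$1$ flow of
$\kappa(x\,\p_x-y\,\p_y)$, which in the new coordinates is
$$
V=2\kappa\rho\cos2\theta\ \p_\rho-\kappa\sin2\theta\ \p_\theta .
$$
Hence near $x_0$, the map $\psi$ is the time--$1$ flow of $V$ followed by a
rotation $\theta\mapsto\theta+2\pi j$ for some $j\in\ZZ$. Both maps are smooth
up to $\rho=0$, and they commute. The periodic points on $\p P$ are the zeros
of $\sin2\theta$, where the linearization of $V$ is
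$\pm2\kappa(\rho\,\p_\rho-\theta\,\p_\theta)$. At a boundary point of period
$k$, the eigenvalues of $d\psi^k$ are therefore $e^{\pm2k\kappa}$. At an
interior point of period $k$ they are $e^{\pm k\kappa}$, by
\eqref{eqn:derivative}.

The surface $P$ can be identified with a regular neighborhood of the chain.
It is obtained from a disk by attaching one band for each curve in turn, in
such a way that the new curve crosses the new band exactly once. Start with
the trivial open book of $S^3$. At each step, multiply the monodromy on the
left by the positive twist along $a_i$, or on the right by the negative twist
along $b_i$. Each step is the plumbing of a Hopf band, so the ambient manifold
remains $S^3$ \cite{Stallings}. We arrive at an open book of $S^3$ with page
$P$, connected binding, and monodromy freely isotopic to~$\psi$. The binding
is a fibered knot, and its genus is that of the fiber.
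\end{proof}

\begin{lemma}
\label{lemma:form}
The mapping torus $N$ of $\psi$ has a contact form $\lambda_N$ whose Reeb
field is tangent to $\p N$, has only even closed orbits, and has simple closed
orbits of arbitrarily large period in $\interior N$.
\end{lemma}

\begin{proof}
Let $\beta_0$ be a primitive of $\omega$ on $P$. Since $b_1(N)=1$, the Wang
sequence shows that $\psi^*-1$ is invertible on $H^1(P;\RR)$. The form
$\psi^*\beta_0-\beta_0$ is closed, so by adding a closed form to $\beta_0$ we
obtain a primitive $\beta$ with
$$
\psi^*\beta-\beta=d\tau
$$
for some smooth function $\tau$. Adding a constant, we may assume $\tau>0$.
The contact form $dt+\beta$ on $\RR\times P$ is invariant under
$(t,p)\mapsto(t-\tau(p),\psi(p))$. It descends to a contact form $\lambda_N$
on the quotient, which is diffeomorphic to $N$. The Reeb field is $\p_t$, with
return map $\psi$ and return time~$\tau$. By Lemma~\ref{lemma:map}, all closed
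orbits are even. In particular they are nondegenerate, so only finitely many
have period below any given bound. Since $\psi$ has infinitely many interior
periodic points, the last assertion follows.
\end{proof}

The next lemma will be used again in the proof of Theorem~\ref{thm:OT}.

\begin{lemma}
\label{lemma:nondegenerate}
Let $\lambda$ be a contact form on a closed $3$--manifold $M$, and let
$N\subset M$ be a compact invariant submanifold of codimension zero in which
all closed orbits are nondegenerate. Then there is a smooth function $f>0$
with $f|_N\equiv1$ such that $f\lambda$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\pP$ be the Baire space of smooth positive functions equal to $1$ on~$N$.
For $f\in\pP$, the vector fields $X_{f\lambda}$ and $X_\lambda$ agree to
infinite order along~$N$. So $N$ remains invariant, the closed orbits in it
remain nondegenerate, and all other closed orbits are disjoint from~$N$.

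The set $\pP_T\subset\pP$ of functions for which all orbits of period at most
$T$ are nondegenerate is open. To see that it is dense, fix $f\in\pP$. The
closed orbits of period at most $T$ form a compact set, in which those lying
in $N$ are isolated by nondegeneracy. The remaining ones thus fill a compact
subset $K\subset M\setminus N$. The usual genericity argument (see
e.g.~\cite[Appendix]{ABW}) makes these orbits nondegenerate by an arbitrarily
small perturbation of $f$ supported in any given neighborhood of $K$, which we
take disjoint from~$N$. Now choose $f\in\bigcap_{T=1}^\infty\pP_T$.
\end{proof}

We use two parts of Eliashberg's theorem on overtwisted structures
\cite{Eliashberg:OT}, see also \cite[Theorems~1.1 and~1.2]{BEM}.
\begin{enumerate}
\item Suppose a cooriented plane field on $M$ is a positive contact structure
near a closed proper subset $A$ with connected complement. Then it is
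homotopic, relative to $A$, to a positive overtwisted contact structure.
\item Positive overtwisted contact structures on $M$ that are homotopic as
cooriented plane fields are isotopic.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Take $(N,\lambda_N)$ from Lemma~\ref{lemma:form}, oriented by
$\lambda_N\wedge d\lambda_N$. As a knot exterior, $N$ embeds in $\RR^3$.
Composing with a reflection if necessary, we obtain an orientation-preserving
embedding of $N$ into an open ball in~$M$. The complement $M\setminus N$ is
connected, since $M$ and $\p N$ are. Extend $\lambda_N$ to a contact form on a
slightly larger copy $N^+$ of~$N$.

The manifold $N^+$ has the homotopy type of a $2$--complex with
$H^2(N^+;\ZZ)=0$. All maps $N^+\to S^2$ are therefore homotopic, and hence so
are all cooriented plane fields on~$N^+$. By the homotopy extension property,
$\xi$ is homotopic to a plane field on $M$ that equals $\ker\lambda_N$
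near~$N$. By (1), this plane field is homotopic to an overtwisted contact
structure $\xi'$ that equals $\ker\lambda_N$ along~$N$, and by (2), $\xi'$ is
isotopic to~$\xi$. Moving $N$ by the isotopy, we may assume $\xi'=\xi$.

Finally, extend $\lambda_N$ from $N$ to a contact form for $\xi$ on all of
$M$, and apply Lemma~\ref{lemma:nondegenerate}.
\end{proof}

\section{Finite energy foliations}
\label{sec:FEF}

We begin with the topological constraint. It rests on the following theorem
of Gabai \cite[Corollary~8.3]{Gabai}: if $Y$ is obtained by $0$--surgery on a
knot of genus $g$ in $S^3$, then every closed connected oriented
nonseparating surface embedded in $Y$ has genus at least~$g$.

\begin{proof}[Proof of Proposition~\ref{prop:topology}]
Let $\ell\subset\interior N$ be the given loop. By Sard's theorem, after
removing a thin collar from $N$ we may assume that $u$ is transverse to
$\p N$, and that $\ell$ still lies in the interior. Then $u$ maps $u^{-1}(N)$
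to a compact properly embedded surface in~$N$. Choose a component $F$ of this
surface with $F\cdot\ell\ne0$.

The group $H_2(N,\p N)\cong\ZZ$ is generated by a Seifert surface. Since
$[F]\ne0$, the class $[\p F]\in H_1(\p N)$ is a nonzero multiple of the
longitude. The components of $\p F$ are disjoint simple closed curves on a
torus, so the essential ones are all parallel, and are therefore longitudes.

Let $Y=N\cup(S^1\times D^2)$ be the result of $0$--surgery. The essential
components of $\p F$ bound disjoint meridian disks in the solid torus. The
inessential ones bound disks in $\p N$ that miss the essential ones, and we
can push these disks into the solid torus so that they become disjoint from
each other and from the meridian disks. Capping off in this way produces a
closed connected embedded surface $\widehat F\subset Y$ of the same genus
as~$F$. It is nonseparating, because $\widehat F\cdot\ell\ne0$. Gabai's theorem
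shows that $F$ has genus at least $g$, and $F$ is the image of a subsurface
of~$\dot\Sigma$.
\end{proof}

Next we recall what is needed about the leaves of a finite energy foliation
$\fF$ for a nondegenerate form. The projected leaves are pairwise disjoint,
and each is parametrized by an injective immersion $u:\dot\Sigma\to M$
\cite[\S1.1]{Wendl:OTfol}. Such an immersion is transverse to the Reeb field.
Indeed, the component of $du$ in the contact plane is complex linear, and it
cannot vanish where $du$ has rank two. Moreover, it preserves orientation, so
\emph{all intersections of a projected leaf with a Reeb trajectory are
transverse and have the same sign}. At its punctures, $u$ converges to the
asymptotic orbits. By Stokes' theorem, the periods of all these orbits,
positive or negative, are at most the energy of~$\fF$.

The following is well known, cf.~\cite[\S4]{FS}. It is the only place where
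the definition of stability enters.

\begin{lemma}
\label{lemma:stable}
In a stable finite energy foliation, all but countably many projected leaves
have genus zero and only odd asymptotic orbits.
\end{lemma}

\begin{proof}
Let $\tilde u$ be a leaf that is not an orbit cylinder. Denote its genus by
$h$, its number of punctures with even asymptotic orbit by $\#\Gamma_0$, and
its normal Chern number by $c_N(\tilde u)\in\ZZ$. Then
\cite{Wendl:automatic}
\begin{equation}
\label{eqn:cN}
2c_N(\tilde u)=\ind(\tilde u)-2+2h+\#\Gamma_0 .
\end{equation}
Since $\ind(\tilde u)\ge1$, this gives $c_N(\tilde u)\ge0$. Siefring's
adjunction formula \cite{Siefring} expresses the self-intersection number of
$\tilde u$ as $c_N(\tilde u)$ plus nonnegative terms. The self-intersection
number vanishes by stability, so $c_N(\tilde u)=0$. If $\ind(\tilde u)=2$,
then \eqref{eqn:cN} forces $h=\#\Gamma_0=0$.

If $\ind(\tilde u)=1$, then $\tilde u$ is immersed with
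$\ind(\tilde u)>c_N(\tilde u)$, and so is Fredholm regular by automatic
transversality \cite{Wendl:automatic}. It is therefore isolated in its moduli
space modulo the $\RR$--action. There are countably many possible topological
types and asymptotic orbits, and each of the corresponding moduli spaces is
second countable. Hence only countably many projected leaves have index~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take $\lambda$ and $N$ from Proposition~\ref{prop:construction}, and fix
$E>0$. We claim that every contact form $\lambda'$ sufficiently $C^2$--close
to $\lambda$ has the following two properties.
\begin{enumerate}
\item[(a)] Every closed orbit of $X_{\lambda'}$ that meets $N$ and has period
at most $E$ is even.
\item[(b)] The vector field $X_{\lambda'}$ has a simple closed orbit
$\gamma'\subset\interior N$ of period greater than~$E$.
\end{enumerate}
Note that $N$ need not be invariant under $X_{\lambda'}$, but that
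$X_{\lambda'}$ is $C^1$--close to $X_\lambda$.

Suppose (a) fails for a sequence $\lambda_k\to\lambda$. Then there are points
$p_k\in N$ lying on closed orbits of $X_{\lambda_k}$ that are not even and
have periods $T_k\le E$. The periods are bounded away from zero because
$X_\lambda$ has no zeros. After passing to a subsequence, $p_k\to p\in N$ and
$T_k\to T>0$. The point $p$ is $T$--periodic for $X_\lambda$, and its orbit
lies in $N$ by invariance. This orbit is even, so its linearized return map on
the contact plane has trace greater than~$2$. The linearized return maps at
$p_k$ are symplectic and converge to this one. Their traces therefore exceed
$2$ for large $k$, which is a contradiction. For (b), choose a simple closed
orbit of $X_\lambda$ in $\interior N$ with period greater than~$E$. It is
hyperbolic, and so persists under $C^1$--small perturbations of the vector
field. This proves the claim, and defines $\uU_E$.

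Now let $\fF$ be a finite energy foliation of energy at most $E$ for a
nondegenerate form $\lambda'\in\uU_E$. The orbit cylinder over $\gamma'$ has
energy greater than $E$, so it is not a leaf. Each point of $\gamma'$ thus lies
on a projected leaf. By transversality, a single projected leaf contains only
countably many points of $\gamma'$. Hence uncountably many projected leaves
meet~$\gamma'$.

Let $u:\dot\Sigma\to M$ be one of these, and assume that all of its asymptotic
orbits are odd. Their periods are at most $E$, so by (a) they are disjoint
from~$N$. It follows that $u^{-1}(N)$ is compact. The intersections of $u$
with $\gamma'$ all have the same sign, and there is at least one. By
Proposition~\ref{prop:topology}, $\dot\Sigma$ has genus at least~$g$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Theorem~\ref{thm:genus} with $g=1$. By Lemma~\ref{lemma:stable}, a stable
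foliation has only countably many projected leaves with positive genus or an
even asymptotic orbit. So no form in $\uU_E$ has a stable foliation of energy
at most~$E$. The last assertion holds because $\lambda\in\uU_E$ for every~$E$,
and every finite energy foliation has some finite energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OT}]
One implication is Proposition~\ref{prop:construction}. For the other, let $N$
be an even knot exterior contained in an open ball $B\subset M$, and suppose
that $\xi$ is tight. Every tight contact structure on $\RR^3$ is isomorphic to
the standard one \cite{Eliashberg:R3}. We may therefore identify $(B,\xi)$ with
the complement of a point in the tight $3$--sphere, and extend the given
contact form from $N$ to a form for the tight structure on~$S^3$. By
Lemma~\ref{lemma:nondegenerate}, the extension can be chosen nondegenerate. It
then admits a stable finite energy foliation by \cite{HWZ}.

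The closed orbits and the exceptional projected leaves of
Lemma~\ref{lemma:stable} together have measure zero, so they do not cover
$\interior N$. Hence some projected leaf $u:\dot\Sigma\to S^3$ of genus zero,
with only odd asymptotic orbits, meets $\interior N$. An orbit that meets $N$
lies in $N$ and is even. The asymptotic orbits of $u$ are therefore disjoint
from $N$, and $u^{-1}(N)$ is compact.

It remains to find a loop that links this leaf. Write $\varphi^t$ for the Reeb
flow. Choose a small disk $D\subset u(\dot\Sigma)\cap\interior N$ and
$\epsilon>0$ such that $\bigcup_{|t|<2\epsilon}\varphi^t(D)$ is a flow box
meeting $u(\dot\Sigma)$ only in~$D$. The flow preserves volume, so by
Poincar\'e recurrence there are $x\in D$ and $T>0$ with $\varphi^T(x)\in D$.
Follow the trajectory from $\varphi^\epsilon(x)$ to $\varphi^{T+\epsilon}(x)$,
and return to the starting point along a path in $\varphi^\epsilon(D)$. The
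resulting loop lies in $\interior N$, since $\interior N$ is invariant. It
meets $u$ at least once and only along the trajectory, where all intersections
have the same sign. Proposition~\ref{prop:topology} now shows that
$\dot\Sigma$ has positive genus, a contradiction.
\end{proof}

\begin{thebibliography}{HWZ03}

\bibitem[Abb11]{Abbas}
C.~Abbas, \emph{Holomorphic open book decompositions},
Duke Math. J. \textbf{158} (2011).

\bibitem[ACH05]{ACH}
C.~Abbas, K.~Cieliebak and H.~Hofer, \emph{The Weinstein conjecture for planar
contact structures in dimension three}, Comment. Math. Helv. \textbf{80} (2005).

\bibitem[ABW10]{ABW}
P.~Albers, B.~Bramham and C.~Wendl, \emph{On nonseparating contact
hypersurfaces in symplectic $4$--manifolds}, Algebr. Geom. Topol.
\textbf{10} (2010).

\bibitem[BTZ26]{BTZ}
T.~Barthelm\'e, C.~C.~Tsang and J.~Zung, \emph{Finiteness of veering
triangulations}, arXiv:2607.10398.

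\bibitem[BEM15]{BEM}
M.~S.~Borman, Y.~Eliashberg and E.~Murphy, \emph{Existence and classification
of overtwisted contact structures in all dimensions}, Acta Math.
\textbf{215} (2015).

\bibitem[CDR23]{CDR}
V.~Colin, P.~Dehornoy and A.~Rechtman, \emph{On the existence of supporting
broken book decompositions for contact forms in dimension~$3$}, Invent. Math.
\textbf{231} (2023).

\bibitem[Eli89]{Eliashberg:OT}
Y.~Eliashberg, \emph{Classification of overtwisted contact structures on
$3$--manifolds}, Invent. Math. \textbf{98} (1989).

\bibitem[Eli92]{Eliashberg:tight}
Y.~Eliashberg, \emph{Contact $3$--manifolds twenty years since J.~Martinet's
work}, Ann. Inst. Fourier \textbf{42} (1992).

\bibitem[Eli93]{Eliashberg:R3}
Y.~Eliashberg, \emph{Classification of contact structures on $\RR^3$},
Internat. Math. Res. Notices (1993), no.~3.

\bibitem[Etn04]{Etnyre}
J.~B.~Etnyre, \emph{Planar open book decompositions and contact structures},
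Int. Math. Res. Not. (2004), no.~79.

\bibitem[FLP79]{FLP}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les
surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[FS13]{FS}
J.~W.~Fish and R.~Siefring, \emph{Connected sums and finite energy
foliations~I: Contact connected sums}, arXiv:1311.4221.

\bibitem[Fri83]{Fried}
D.~Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology
\textbf{22} (1983).

\bibitem[Gab87]{Gabai}
D.~Gabai, \emph{Foliations and the topology of $3$--manifolds.~III},
J.~Differential Geom. \textbf{26} (1987).

\bibitem[Hof00]{Hofer}
H.~Hofer, \emph{Holomorphic curves and real three-dimensional dynamics},
Geom. Funct. Anal. (2000), Special Volume, Part~II.

\bibitem[HWZ03]{HWZ}
H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Finite energy foliations of tight
three-spheres and Hamiltonian dynamics}, Ann. of Math. (2) \textbf{157} (2003).

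\bibitem[MZ26]{MZ}
T.~Massoni and J.~Zung, \emph{Ziggurats, taut foliations, and contact
structures}, arXiv:2608.30031.

\bibitem[Sie11]{Siefring}
R.~Siefring, \emph{Intersection theory of punctured pseudoholomorphic curves},
Geom. Topol. \textbf{15} (2011).

\bibitem[Sta78]{Stallings}
J.~R.~Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos.
Pure Math. \textbf{32}, Part~2, Amer. Math. Soc. (1978).

\bibitem[Thu88]{Thurston}
W.~P.~Thurston, \emph{On the geometry and dynamics of diffeomorphisms of
surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988).

\bibitem[Wen08]{Wendl:OTfol}
C.~Wendl, \emph{Finite energy foliations on overtwisted contact manifolds},
Geom. Topol. \textbf{12} (2008), arXiv:math/0611516.

\bibitem[Wen10a]{Wendl:openbook}
C.~Wendl, \emph{Open book decompositions and stable Hamiltonian structures},
Expo. Math. \textbf{28} (2010), arXiv:0808.3220.

\bibitem[Wen10b]{Wendl:automatic}
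C.~Wendl, \emph{Automatic transversality and orbifolds of punctured
holomorphic curves in dimension four}, Comment. Math. Helv. \textbf{85} (2010).

\bibitem[Zun24]{Zung}
J.~Zung, \emph{Pseudo-Anosov representatives of stable Hamiltonian
structures}, arXiv:2410.02186.

\end{thebibliography}

\end{document}
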